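# Rotating relativistic stars in $f(R)=R+\alpha R^2$ gravity: existence at strong field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $f(R)=R+\alpha R^2$ gravity we prove that rotating perfect-fluid stars exist as exact, asymptotically flat solutions of the field equations. For every $\alpha>0$, each static spherical star that is strictly stable against radial perturbations belongs to a two-parameter family of slowly rotating stars. No restriction is placed on its compactness, and a nondegenerate star of maximal mass is also covered. The rotating stars have finite mass and are surrounded by a gravitational sphere in which the scalar curvature decays exponentially. The slow-rotation expansion is asymptotic to them. For small $\alpha$ the stability hypothesis can be dropped: rotating stars exist near every Tolman-Oppenheimer-Volkoff star of finite radius, with the same central pressure. The main step is to show that the higher multipoles of the linearised equations are controlled by the radial one.

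## I. Introduction

Among the extensions of General Relativity (GR), the model $f(R)=R+\alpha R^2$ [1] is one of the simplest. It adds a single scalar mode, of mass $(6\alpha)^{-1/2}$. Neutron stars probe this mode at strong field, so it matters which stellar configurations the theory admits.

Static spherical stars were computed non-perturbatively by Yazadjiev *et al.* [2] and by Astashenok, Odintsov and de la Cruz-Dombriz [3]. The latter authors found numerically that for $\alpha>0$ there are asymptotically flat stars whose scalar curvature extends beyond the surface and decays exponentially. They called this region the *gravitational sphere*. Later calculations of radial pulsations found the onset of instability at or near the maximal mass [4,5].

Observed neutron stars rotate. In $R^2$-gravity rotation has been treated to first order in the angular velocity [6], and numerically up to the mass-shedding limit [7,8]. We know of no existence proof for rotating stars in an $f(R)$ theory. The published theorems for rotating fluid stars that we know concern GR near its Newtonian limit. They are due to Heilig [9] and, for the interior problem, to Makino [10]. At strong field, Mars, Reina and Vera [11] proved existence and uniqueness in GR for the second order of Hartle's expansion [12].

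In this paper we extend the existence of the stars of [3] to rotating configurations, with a proof and without a weak-field assumption. The implicit function method goes back to Lichtenstein [13] (see [14] for a modern version). Its combination with harmonic coordinates was used in [9,15]. What has to be shown here is that the linearised equations are invertible at strong field, in the presence of the scalar mode. We reduce them to one family of Schrödinger operators and use the translation zero mode, an idea familiar from vacuum decay [16].

The field equations are given in Sec. II. In Sec. III we describe the equations of state (EoS) and the static stars, and draw the consequences of radial stability. The existence theorem for arbitrary $\alpha>0$ is proved in Sec. IV, and the theorem for small $\alpha$ in Sec. V. Sec. VI contains our conclusions.

## II. Equations for rotating stars in $f(R)$ gravity

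We set $G=c=1$, take $\alpha>0$ and write $f_R=1+2\alpha R=e^{2s}$. In terms of $\tilde g=e^{2s}g$, the field equations with $f_R>0$ follow from

$$8\pi S=\int\sqrt{-\tilde g}\left[\tfrac12\tilde R-3(\tilde\nabla s)^2-V(s)+8\pi e^{-4s}p\right]d^4x,\qquad V=\frac{(1-e^{-2s})^2}{8\alpha}.\tag{1}$$

The pressure $p$ is a function of the chemical potential $\mu$. The baryon density is $n=dp/d\mu$ and the energy density is $\rho=\mu n-p$.

Let $y\in\mathbb R^3$, let $\eta=y^1\partial_2-y^2\partial_1$, and let $\Omega$ be the angular velocity. We put $\varepsilon=\Omega^2$ and

$$\tilde g=-e^{2U}dt^2+e^{-2U}\gamma_{ij}(dy^i-\Omega b^idt)(dy^j-\Omega b^jdt).\tag{2}$$

All fields are independent of $t$. We call them *symmetric* if:

- they are invariant under rotations about the axis and under the equatorial reflection;
- under reflections in planes containing the axis, $\gamma,U,s$ are even and $b$ is odd.

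Then $b$ is parallel to $\eta$ and divergence free.

For a fluid moving along $\partial_t+\Omega\eta$, the Euler equation integrates to

$$\mu=\mu_\infty\,e^{s}\left(e^{2U}-\varepsilon e^{-2U}|\eta-b|_\gamma^2\right)^{-1/2},\tag{3}$$

with $\mu_\infty$ constant. We use (3) in a fixed ball $\mathcal B$ containing the star, and put vacuum outside $\mathcal B$. The pressure will always vanish near $\partial\mathcal B$.

With (2) and (3), the action (1) is proportional, up to a divergence, to

$$I=\int\sqrt\gamma\left[-\tfrac12R_\gamma+|\nabla U|^2+3|\nabla s|^2+\mathcal V-\tfrac{\varepsilon}{8}e^{-4U}|\mathcal L_b\gamma|^2\right]d^3y,\tag{4}$$

where $\mathcal V=e^{-2U}\left[V-8\pi e^{-4s}p(\mu)\right]$. Varying $p(\mu)$ with respect to the metric gives the perfect-fluid stress tensor. Moreover, (2) is the general stationary metric with the stated symmetries, the odd reflection being combined with $t\to-t$. Hence the Euler-Lagrange equations of $I$ are equivalent to the full field equations.

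The equation for $s$, and the equation for $b$ divided by $\varepsilon$, read

$$6\Delta_\gamma s=e^{-2U-4s}\left[R-8\pi(\rho-3p)\right],\qquad R=\frac{e^{2s}-1}{2\alpha},\tag{5}$$

$$-\tfrac12\nabla^j\left(e^{-4U}(\mathcal L_b\gamma)_{ij}\right)=\kappa\,(\eta-b)_i,\qquad \kappa=\frac{8\pi e^{-4U-4s}(\rho+p)}{e^{2U}-\varepsilon e^{-2U}|\eta-b|^2}.\tag{6}$$

*Boundary conditions*: With $\langle y\rangle=(1+|y|^2)^{1/2}$, define

$$\mathcal X=\{u:\langle y\rangle^k\partial^ku\in L^4,\ k=0,1,2\},\qquad \mathcal Y=\langle y\rangle^{-2}L^4,\qquad \mathcal S=\langle y\rangle^{-2}W^{2,4}.$$

We require $\gamma_{ij}-\delta_{ij},\,U,\,b^i\in\mathcal X$ and $s\in\mathcal S$. Elements of $\mathcal X$ are $C^1$, with $u=O(|y|^{-3/4})$ and $\partial u=O(|y|^{-7/4})$.

We shall use the following facts from Bartnik [17], in whose notation $\mathcal X=W^{2,4}_{-3/4}$. For a metric with $\gamma-\delta\in\mathcal X$:

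- $\Delta_\gamma:\mathcal X\to\mathcal Y$ is an isomorphism;
- $\Delta_\gamma:\langle y\rangle\mathcal X\to\langle y\rangle\mathcal Y$ is onto;
- a harmonic function that is $O(|y|^{\nu})$ with $\nu<1$ is constant.

## III. Equations of state and static stars

*Equations of state*: We assume that $p(\mu)$ is $C^2$, that $p=0$ for $\mu\le\mu_*$, and that $p''>0$ for $\mu>\mu_*$, where $\mu_*>0$. This allows an arbitrarily stiff core and a crust with adiabatic index between 1 and 2. It excludes density jumps, and hence the bag-model quark stars of [3].

*Static stars*: By a static star we mean a solution with $\varepsilon=0$, a regular centre and

$$\gamma=dx^2+a(x)^2d\sigma^2,$$

where $d\sigma^2$ is the metric of the unit sphere. Its surface is at $x=x_*$. We require $\mu>\mu_*$ for $x<x_*$, $\mu<\mu_*$ for $x>x_*$, and $\mu'(x_*)<0$. From here on, primes on radial functions denote $d/dx$.

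At infinity we require the usual behaviour: $U=-M/x+O(x^{-2})$, $a'=1+O(x^{-2})$, and $s$ exponentially small, with the corresponding estimates for derivatives. The constant $\mu_\infty$ equals $\mu_*/(1+z_s)$, where $z_s$ is the surface redshift computed from $g_{tt}$.

Put $\phi=(U,s)$ and give this plane the scalar product $\chi\cdot\tilde\chi=2\chi_U\tilde\chi_U+6\chi_s\tilde\chi_s$. Gradients and Hessians of $\mathcal V$ refer to this product. The static equations are

$$\mathrm{Ric}_{ij}=\partial_i\phi\cdot\partial_j\phi+2\mathcal V\gamma_{ij},\qquad\Delta_\gamma\phi=\operatorname{grad}\mathcal V.\tag{7}$$

With $H=a'/a$ they give

$$\phi''+2H\phi'=\operatorname{grad}\mathcal V,\qquad H'=-|\phi'|^2-a^{-2},\qquad H^2-a^{-2}=\tfrac12|\phi'|^2-\mathcal V.\tag{8}$$

For $\lambda\ge0$ and two-component functions $\chi(x)$, define

$$L_\lambda\chi=-\chi''-2H\chi'+\frac{\lambda}{a^2}\chi+(\operatorname{Hess}\mathcal V)\chi+2(\phi'\cdot\chi)\phi',$$

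$$Q_\lambda[\chi]=\int_0^\infty\Big\{a^2\big[|\chi'|^2+\operatorname{Hess}\mathcal V(\chi,\chi)+2(\phi'\cdot\chi)^2\big]+\lambda|\chi|^2\Big\}dx.$$

Differentiating the first equation in (8) and using the second gives

$$L_2\phi'=0.\tag{9}$$

If $L_\lambda\chi=0$ and $\vartheta$ has compact support in $(0,\infty)$, an integration by parts gives

$$Q_\lambda[\vartheta\chi]=\int a^2\vartheta'^2|\chi|^2dx.\tag{10}$$

We denote by $\vartheta_j$ a smooth cutoff that equals 1 on $[2/j,j]$ and is supported in $[1/j,2j]$. Its derivative is $O(j)$ on the inner transition interval and $O(1/j)$ on the outer one. With $\vartheta=\vartheta_j$, the right side of (10) tends to zero whenever $\chi$ is bounded near $x=0$ and is $O(x^{-3/4})$ at infinity.

*Radial stability*: We use the energy form of the stability criterion [18]. A *radial perturbation* is a spherically symmetric variation of $(\gamma,U,s)$, in the spaces of Sec. II, together with a variation of $n$ of the form $p''(\mu)$ times a continuous radial function. It must satisfy the linearised Hamiltonian constraint.

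Let $N$ be the baryon number, and let $W$ be half the second variation of $M-\mu_\infty N$ along such a perturbation. Thus $W$ is the potential energy of radial pulsations. Our hypotheses are the following.

**(S1)** $W\ge0$ for all radial perturbations with $\delta N=0$.

**(S2)** Every radial solution of the linearised static equations with $\delta N=\delta\mu_\infty=0$ is a change of the radial coordinate.

To compute $W$, treat $n$ as an independent field and consider, at $\varepsilon=0$,

$$F=I+8\pi\int\sqrt\gamma\,e^{-2U-4s}\left[\rho(n)-\mu n+p(\mu)\right]d^3y,$$

with the ADM boundary term included in $I$. Written in terms of the lapse $e^U$ and the spatial metric $e^{-2U}\gamma$, this functional is $8\pi(M-\mu_\infty N)$ plus the integral of the lapse times the Hamiltonian constraint. The star is a critical point of $F$, so $8\pi W$ is the quadratic term of $F$. Two consequences follow.

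(a) If the perturbation preserves the relation $n=dp/d\mu$, with $\mu$ given by (3), then $8\pi W$ is the quadratic term of $I$.

(b) If $z_0$ solves the linearised static equations with $\delta\mu_\infty=0$, then $W[z+cz_0]=W[z]$ for every radial perturbation $z$ and every constant $c$.

By (b), both hypotheses hold for a *strictly stable* star, that is, one for which $W>0$ on all physically nontrivial perturbations with $\delta N=0$. They also hold for a marginally stable star of maximal mass, provided it has a single neutral mode and this mode changes $z_s$.

**Lemma 1.** *Let a static star satisfy (S1) and (S2). Then*

*(i) $Q_2[\chi]\ge0$ for every $\chi$ with compact support in $(0,\infty)$;*

*(ii) every radial solution of the linearised static equations with $\delta\mu_\infty=0$ is a change of the radial coordinate.*

*Proof.* We first attach a radial perturbation $z(\chi)$ to each $\chi\in C^2_c(0,\infty)$. Set $\delta\phi=\chi$ and $\delta a=a\psi$, leave $dx^2$ unchanged, and vary $n$ as in (a). The Hamiltonian constraint is

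$$-\tfrac12R_\gamma-2\Delta_\gamma U+|\nabla U|^2+3|\nabla s|^2+e^{-2U}(V+8\pi e^{-4s}\rho)=0,$$

where $R_\gamma=2a^{-2}-4H'-6H^2$. Its linearisation has the form

$$\psi''+(3H-2U')\psi'+a^{-2}\psi=\Sigma[\chi],$$

where $\Sigma$ is linear in $\chi$ and vanishes outside the support of $\chi$. We take the solution that vanishes near the centre.

At large $x$, the equation is a first-order system for $(\psi,x\psi')$ in the variable $\ln x$. Its matrix converges to one with the double eigenvalue $-1$. Hence $\psi$, $x\psi'$ and $x^2\psi''$ are $O(x^{-1+\nu})$ for every $\nu>0$, and $z(\chi)$ is admissible. It depends linearly on $\chi$.

Up to boundary terms, $I=4\pi\int[-1-a'^2+a^2(\tfrac12|\phi'|^2+\mathcal V)]dx$. Replace $a$ by $ae^\psi$ and $\phi$ by $\phi+\chi$. The quadratic part of the integrand is $a^2$ times

$$-\psi'^2-4H\psi\psi'+(|\phi'|^2+2\mathcal V-2H^2)\psi^2+2\psi(\phi'\cdot\chi'+\operatorname{grad}\mathcal V\cdot\chi)+\tfrac12|\chi'|^2+\tfrac12\operatorname{Hess}\mathcal V(\chi,\chi).$$

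Now integrate by parts and use (8). The $\psi^2$ terms cancel and the mixed term becomes $-2\psi'\,\phi'\cdot\chi$. The boundary terms vanish by the decay of $\psi$. Therefore

$$W[z(\chi)]=\tfrac14Q_0[\chi]-\tfrac12\int a^2(\psi'+\phi'\cdot\chi)^2dx\ \le\ \tfrac14Q_0[\chi].\tag{11}$$

(i) Suppose that $Q_2[\chi]<0$. By approximation we may take $\chi\in C^2_c$. For large $j$, Eq. (9) shows that $\chi$ and $\vartheta_j\phi'$ are $Q_2$-orthogonal, and (10) shows that $Q_2[\vartheta_j\phi']\to0$. Since $Q_0=Q_2-2\int|\cdot|^2dx$,

$$Q_0[c_1\chi+c_2\vartheta_j\phi']\ \longrightarrow\ c_1^2Q_2[\chi]-2\int|c_1\chi+c_2\phi'|^2dx.$$

The limit is negative definite in $(c_1,c_2)$. So, for large $j$, $Q_0$ is negative definite on a two-dimensional space. Some nonzero element of this space gives a perturbation with $\delta N=0$. By (11) it has $W<0$, which contradicts (S1).

(ii) Suppose that $z_0$ is a nontrivial solution with $\delta\mu_\infty=0$. By (S2), $\delta N(z_0)\neq0$. For large $j$ we have $Q_0[\vartheta_j\phi']<0$, so $z=z(\vartheta_j\phi')$ has $W<0$. A suitable combination $z+cz_0$ has $\delta N=0$, and by (b) it has the same negative energy. This again contradicts (S1). ∎

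## IV. Results for $\alpha>0$

**Theorem 1.** *Let $\alpha>0$, and consider a static star that satisfies (S1) and (S2) and has $\mu_\infty=\mu_\infty^0$. For all $(\mu_\infty,\Omega)$ close enough to $(\mu_\infty^0,0)$, there is a stationary, axisymmetric, asymptotically flat solution of $R+\alpha R^2$ gravity that describes a star rotating uniformly with angular velocity $\Omega$. It has the following properties.*

1. *The fields $(\gamma,U,s,b)$ are $C^1$ functions of $(\mu_\infty,\Omega^2)$ in the spaces of Sec. II. They reduce to the given star at $(\mu^0_\infty,0)$, and they are locally unique among symmetric solutions in harmonic coordinates.*
2. *The fluid fills a region bounded by a $C^1$ sphere.*
3. *The mass is finite, and the angular momentum $J$ satisfies $\Omega J>0$ for $\Omega\ne0$.*
4. *$|R|\le C_me^{-m|y|}$ for every $m<(6\alpha)^{-1/2}$. If $\rho\ge3p$ throughout the star, then $R>0$ everywhere.*

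The proof has five steps.

*Gauge fixing*: Let $\varrho(x)$ be the regular solution of $(a^2\varrho')'=2\varrho$, normalised by $\varrho/x\to1$. Both $\varrho$ and $\varrho'$ are positive for $x>0$. Taking $\varrho$ as the Euclidean radius therefore gives global harmonic coordinates $y^i$ for the static metric.

In these coordinates the static fields $v_0=(\gamma_0,U_0,s_0)$ lie in the spaces of Sec. II, and $\Delta_0:=\Delta_{\gamma_0}=\gamma_0^{ij}\partial_i\partial_j$. For a general metric put $\Gamma^k=-\Delta_\gamma y^k$ and

$$\hat I=I+\tfrac14\int\sqrt\gamma\,\gamma_{kl}\Gamma^k\Gamma^l\,d^3y.$$

The *reduced equations* are the Euler-Lagrange equations of $\hat I$ for $v=(\gamma,U,s)$, together with (6). We write them as

$$\mathcal F(v,b;\mu_\infty,\varepsilon)=0.$$

The gravitational terms are quasilinear of second order, with lower-order terms quadratic in first derivatives or given by $V$ and $dV/ds$. They define a smooth map from the symmetric fields into tensors with components in $\mathcal Y$ and the same symmetries. The fluid terms are supported in $\mathcal B$ and contain only $p$ and $dp/d\mu$. Since $p$ is $C^2$, the map $\mathcal F$ is $C^1$ for small $\varepsilon$ of either sign.

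*Recovery of the field equations*: Let $Y$ be a smooth, compactly supported vector field, invariant under the rotations and reflections of Sec. II. Its flow preserves $\eta$, and therefore leaves $I$ invariant. Under $\delta\gamma=\mathcal L_Y\gamma$ one has $\delta\Gamma^k=\Delta_\gamma Y^k+Y^m\partial_m\Gamma^k$. Using $\Delta_\gamma=\gamma^{ij}\partial_i\partial_j-\Gamma^m\partial_m$ and integrating by parts, we find

$$\delta_Y\hat I=\tfrac12\int\sqrt\gamma\,\Gamma_k\,\gamma^{ij}\partial_i\partial_jY^k\,d^3y.\tag{12}$$

The left side is the pairing of the reduced equations with the Lie derivatives of the fields. It vanishes when $\mathcal F=0$. By density, the right side then vanishes for all invariant $Y\in\langle y\rangle\mathcal X$.

The operator $\gamma^{ij}\partial_i\partial_j:\langle y\rangle\mathcal X\to\langle y\rangle\mathcal Y$ is onto at $\gamma=\gamma_0$, hence also for nearby $\gamma$. We may thus solve $\gamma^{ij}\partial_i\partial_jY^k=\Gamma^k$, and make $Y$ invariant by averaging. Then (12) gives $\Gamma=0$. The gauge term is quadratic in $\Gamma$, so every solution of the reduced equations near $v_0$ solves the field equations.

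The same argument applies to the linearisation of (12) at $v_0$ and $\varepsilon=0$. It shows that a solution of the linearised reduced equations has $\delta\Gamma=0$ and solves the linearised static equations.

*The linearised operator*: At $\varepsilon=0$ the equations for $v$ do not contain $b$. The derivative of $\mathcal F$ in $(v,b)$ is therefore triangular, and it is enough to invert its two diagonal blocks.

The gauge term cancels the non-diagonal part of the linearised Einstein operator. What remains at leading order is $\Delta_0$ acting on $\delta\gamma-\frac12\gamma_0\operatorname{tr}\delta\gamma$. In (6) the leading term is also $\Delta_0$, because $b$ is divergence free. Up to invertible algebraic factors, the blocks are thus sums of a compact operator and copies of

$$\Delta_0:\mathcal X\to\mathcal Y,\qquad \alpha^{-1}-6\Delta_0:\mathcal S\to\mathcal Y.$$

The remaining terms are compact by Rellich's theorem. They are of lower order, and their coefficients decay faster than the weights require.

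The second model operator is an isomorphism from $W^{2,4}$ to $L^4$. Conjugation by $\langle y\rangle^2$ changes it by a compact operator and preserves injectivity, so it is also an isomorphism from $\mathcal S$ to $\mathcal Y$. Both model operators respect the symmetries. Hence both blocks are Fredholm of index zero.

An element $\delta b$ of the kernel of the second block satisfies

$$\int\sqrt\gamma\left(\tfrac14e^{-4U}|\mathcal L_{\delta b}\gamma|^2+\kappa|\delta b|^2\right)d^3y=0.$$

It is then a Killing field that vanishes inside the star, so it vanishes everywhere. The second block is therefore invertible. In particular, (6) has a unique solution $b_0$ on the static background.

*The static block*: Let $\delta v$ lie in the kernel of the first block. This block commutes with rotations, so we may consider each multipole separately. By symmetry only polar multipoles occur, with angular function $P=P_\ell(\cos\theta)$ and $\ell$ even.

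Let $\ell\ge2$ and $\lambda=\ell(\ell+1)$. Write $\delta\phi=\chi P$ and

$$\delta\gamma_{xx}=2AP,\qquad\delta\gamma_{xc}=B\,D_cP,\qquad\delta\gamma_{cd}=2a^2\left[\psi P\sigma_{cd}+G\,(D_cD_dP)^{\rm TF}\right].$$

Here $D$ is the connection of the unit sphere and TF denotes the trace-free part. Subtract the Lie derivative of $v_0$ along

$$X=(B-a^2G')\,P\,\partial_x+G\,D^cP\,\partial_c.$$

This is the Regge-Wheeler transformation [19], and it sets $B=G=0$. The field $X$ is bounded near the centre and is $O(x^{1/4})$ at infinity. The new $\chi$ is bounded near the centre, and the new $\chi$ and $\psi$ are $O(x^{-3/4})$ at infinity.

The linearisation of (7) holds for $x>0$ in the sense of distributions. Its trace-free angular part is $A\,(D_cD_dP)^{\rm TF}=0$, so $A=0$. Its mixed part and its scalar part then read

$$\psi'=-\phi'\cdot\chi,\qquad\chi''+2H\chi'+2\psi'\phi'-\frac{\lambda}{a^2}\chi=(\operatorname{Hess}\mathcal V)\chi.$$

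Eliminating $\psi'$ gives $L_\lambda\chi=0$. By Lemma 1(i) and (10),

$$(\lambda-2)\int\vartheta_j^2|\chi|^2dx\ \le\ Q_\lambda[\vartheta_j\chi]\ \longrightarrow\ 0.\tag{13}$$

Since $\lambda\ge6$, we get $\chi=0$. Then $\psi$ is constant, and it vanishes because it decays. Thus the original perturbation is $\delta v=\mathcal L_Xv_0$.

For $\ell=0$, Lemma 1(ii) gives the same conclusion, with $X=\big(\int_0^xA\,dx\big)\partial_x=O(x^{1/4})$.

In both cases $\delta\Gamma=0$ says that $\Delta_0X^k=0$ away from the centre. As $X$ is bounded there, the singularity is removable. The components $X^k$ grow sublinearly, so they are constant. A constant vector with our symmetries is zero. Hence $\delta v=0$, and the first block is invertible.

*The nonlinear solutions*: The implicit function theorem now applies at $(v_0,b_0;\mu^0_\infty,0)$. Together with (12), it gives the solutions and property 1. By elliptic regularity the fields are $C^2$.

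The function $\mu$ is $C^1$-close in $\mathcal B$ to its static value. That value crosses $\mu_*$ only at $x_*$, and does so transversally. This gives property 2.

The spatial metric approaches the flat one faster than $|y|^{-1/2}$, and its scalar curvature is integrable by the Hamiltonian constraint. The ADM mass is therefore finite [17]. The angular momentum is $J=(\Omega/8\pi)\int\sqrt\gamma\,\kappa\,\langle\eta-b,\eta\rangle_\gamma\,d^3y$. Pairing (6) with $b$ turns this into

$$J=\frac{\Omega}{8\pi}\int\sqrt\gamma\left(\kappa|\eta-b|^2+\tfrac14e^{-4U}|\mathcal L_b\gamma|^2\right)d^3y.$$

The integral could vanish only if $b-\eta$ were a Killing field equal to zero in the star. That would force $b=\eta$, which does not decay. This proves property 3.

Outside the fluid, (5) has the form $\Delta_\gamma s=c\,s$, with $c\to(6\alpha)^{-1}$ at infinity. For $m^2<(6\alpha)^{-1}$, a multiple of $e^{-m|y|}$ is a barrier at large distance, which gives the decay of $R$.

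Finally, if $\rho\ge3p$, then (5) gives $\Delta_\gamma s\le c\,s$ everywhere, with $c$ positive and bounded. The inequality is strict just below the surface, where $p/\rho\to0$. The strong maximum principle gives $s>0$, that is, $R>0$. This completes the proof. ∎

*Slow-rotation expansion*: By property 1, at fixed $\mu_\infty$,

$$v=v_0+\Omega^2v_2+o(\Omega^2),\qquad\Omega b=\Omega b_0+\Omega^3b_2+o(\Omega^3).$$

The coefficients are the unique solutions of the perturbation equations in this gauge. In particular, the first-order frame dragging computed in [6] is the leading term of an exact solution.

*Differential rotation*: The existence statement also holds for the law $u^tu_\varphi=r_0^2(\Omega_c-\Omega)$ of [20], with any $r_0>0$ and small $\Omega_c$. Write $\Omega=\Omega_cw$, put $\varepsilon=\Omega_c^2$, and use $\Omega_cb$ as the shift. At $\varepsilon=0$ the law reads

$$e^{-4U}\langle w\eta-b,\eta\rangle_\gamma=r_0^2(1-w).$$

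So, for small $\varepsilon$, it determines $w$ in $\mathcal B$ as a smooth function of the local field values.

In (3) and (6) one replaces $\eta$ by $w\eta$, and multiplies (3) by $\exp[\varepsilon r_0^2(1-w)^2/2]$. The rotation law says exactly that the resulting $\mu$ is stationary in $w$. Hence (4) still gives the field equations. The static block is unchanged. In the second block, $\kappa$ is multiplied by the positive factor $r_0^2/(r_0^2+e^{-4U}|\eta|^2)$. The rest of the existence proof is the same.

## V. Results for small $\alpha$

Theorem 1 starts from a static star of the modified theory. The next result starts from GR and assumes no stability.

**Theorem 2.** *Consider any Tolman-Oppenheimer-Volkoff (TOV) star of finite radius, with central pressure $p_c$ and an EoS as in Sec. III. There are $\alpha_0,\Omega_0>0$ such that, for $0<\alpha<\alpha_0$ and $|\Omega|<\Omega_0$, $R+\alpha R^2$ gravity has a uniformly rotating star with central pressure $p_c$, angular velocity $\Omega$, and properties 2–4 of Theorem 1.*

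*As $\alpha\to0$, uniformly in $\Omega$, $s\to0$ in $C^1$ and $(\gamma,U,b)$ converges in $\mathcal X$ to a solution of the Einstein-Euler equations. For $\Omega=0$ this limit is the given TOV star.*

*Proof.* We regard $\mu_\infty$ as an unknown and add the equation $p(\mu(0))=p_c$. Let $\xi=(\gamma,U,b,\mu_\infty)$. Let $\mathcal F_0(\xi;\varepsilon)$ be the reduced system obtained by setting $s=0$ and dropping (5).

We first show that $\partial_\xi\mathcal F_0$ is invertible at the TOV star. As in Sec. IV, it is Fredholm of index zero and its $b$-block is invertible.

Here $\phi$ has the single component $U$, and $U'>0$ for $x>0$. Any compactly supported $\chi$ can be written as $\vartheta U'$, so (9) and (10) give $Q_2\ge0$. The argument leading to (13) then removes the multipoles $\ell\ge2$.

For $\ell=0$ we use the areal radius. The linearised TOV equations, with a regular centre and $\delta\mu(0)=0$, have only the zero solution for the mass function and for $\mu$. Since $U=\ln(\mu_\infty/\mu)$ and $\delta U\to0$ at infinity, also $\delta\mu_\infty=0$. The perturbation is a coordinate change, and it vanishes by the gauge condition as before.

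Next we solve for $s$. Equation (5) can be written as

$$\left(\alpha^{-1}-6e^{2U}\Delta_\gamma\right)s=8\pi e^{-4s}(\rho-3p)+\left(\frac s\alpha-\frac{dV}{ds}\right).\tag{14}$$

Give $\mathcal S$ the norm

$$\|s\|_\alpha=\|\langle y\rangle^2s\|_{W^{2,4}}+\alpha^{-1}\|\langle y\rangle^2s\|_{L^4}.$$

We use the standard resolvent estimate [21]. Let $\mathcal A$ be a uniformly elliptic operator on $\mathbb R^3$ with bounded coefficients and uniformly continuous leading coefficients. Then, for large $k$, the map $k-\mathcal A:W^{2,4}\to L^4$ is invertible, and

$$k\|u\|_{L^4}+\|u\|_{W^{2,4}}\le C\|(k-\mathcal A)u\|_{L^4}.$$

The constants depend only on the ellipticity, the bounds and the modulus of continuity.

Apply this after conjugation by $\langle y\rangle^2$. The operator on the left of (14) then has an inverse from $\mathcal Y$ to $(\mathcal S,\|\cdot\|_\alpha)$, bounded uniformly for small $\alpha$ and for $\xi$ in a fixed small ball. In addition, the Gagliardo-Nirenberg inequality gives

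$$\|\langle y\rangle^2s\|_{C^1}\le C\alpha^{1/8}\|s\|_\alpha.\tag{15}$$

For small $s$ we have $|d^2V/ds^2-1/\alpha|\le C|s|/\alpha$. By (15), the right side of (14) therefore has Lipschitz constant $O(\alpha^{1/8})$ on bounded sets of $\|\cdot\|_\alpha$. The contraction principle gives a solution $s_\alpha(\xi;\varepsilon)$ of class $C^1$. Both $s_\alpha$ and its first derivatives in $(\xi,\varepsilon)$ are bounded in $\|\cdot\|_\alpha$, uniformly in $\alpha$.

Insert $s_\alpha$ in the remaining equations, and call the result $\mathcal F_\alpha(\xi;\varepsilon)$. The scalar enters in three ways: through $\partial s\,\partial s$, through $V=O(s^2/\alpha)$, and through undifferentiated factors in the fluid terms and in the central condition. By (15), the first two contributions and their derivatives are $O(\alpha^{1/8})$ in $\mathcal Y$. The third converges in $C^1$ to its value at $s=0$, because $p''$ is uniformly continuous on bounded intervals. Thus $\mathcal F_\alpha\to\mathcal F_0$ in $C^1$, uniformly on a fixed neighbourhood.

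Let $T$ be the inverse of $\partial_\xi\mathcal F_0$ at the TOV star. For small $\alpha$ and $\varepsilon$, the map $\xi\mapsto\xi-T\mathcal F_\alpha(\xi;\varepsilon)$ is a contraction of one fixed small ball. Its fixed point solves the field equations by (12). As $\alpha\to0$ it converges, uniformly in $\varepsilon$, to the fixed point for $\mathcal F_0$. Properties 2–4 follow as in Sec. IV. ∎

## VI. Conclusions

We have proved that, for $\alpha>0$, the relativistic stars of $R+\alpha R^2$ gravity persist under slow rotation as exact solutions. This holds for every strictly stable static star, whatever its compactness and whatever the value of $\alpha$. For small $\alpha$ it holds near every TOV star of finite radius. The gravitational sphere found numerically in [3] keeps its exponential decay, and the total mass stays finite.

The result rests on two facts. The static perturbations with $\ell\ge2$ and the bound on the radial energy involve the same family of operators $L_\lambda$. Also, $L_2$ annihilates $\phi'$. A non-spherical obstruction to rotation would therefore imply a radial instability.

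The existence part of Theorem 1 uses only the smoothness of $V$ and of the matter coupling, and the fact that $V$ has a nondegenerate minimum, equal to zero, at $s=0$. It therefore carries over to any smooth $f$ with $f(0)=0$ and $f_R(0)=1$, provided $f_R$ and $f_{RR}$ are positive on the closed range of curvatures of the static star. It carries over to massive scalar-tensor theories in the same way.

Several questions remain open. The bounds $\Omega_0$ and $\alpha_0$ are not explicit, so the theorems do not reach the mass-shedding configurations of [7]. For general $\alpha$, the static star and its radial stability are hypotheses, supported numerically in [2–5]. Quark stars need a separate treatment of the density jump. Finally, for $\alpha<0$ the scalar operator is of Helmholtz type and the proof does not apply, in keeping with the oscillating exteriors reported in [3].
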